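\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Isomorphisms of groups with a twin root datum of affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{theo_intro}{Theorem}
\newtheorem{corintro}{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\op}{op}

\begin{document}
\maketitle

\begin{quote}\small
{\sc Abstract.} A twin root datum is called \textbf{faithful} if its group acts faithfully on the associated twin building. We show that a faithful twin root datum of affine type is determined by its abstract group: any isomorphism onto a group with a faithful twin root datum without spherical components maps root groups to root groups, up to conjugation. Nothing is assumed about the root groups, the torus or the bounded subgroups, and all Moufang twin trees are included. As a consequence, the isomorphism problem for faithful twin root data without spherical components is reduced to irreducible non-affine types.
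\end{quote}

\section{Introduction}

Twin root data were introduced by Tits \cite{Ti92} as an axiomatic description of a Kac-Moody group together with its root subgroups. The \textbf{isomorphism problem} asks whether the abstract group remembers this additional structure. Caprace and M\"uhlherr solved it for Kac-Moody groups over algebraically closed fields in \cite{CM05}. In \cite{CM06} they treated all fields with at least four elements, for isomorphisms which preserve bounded subgroups. Their proof goes through a statement on general twin root data (Theorem~5.1 of loc.\ cit.), which has three kinds of hypotheses. The isomorphism must preserve bounded subgroups; the root groups and the torus must satisfy certain conditions (P1)--(P3); and the isomorphism problem must have a positive answer for the maximal spherical Levi factors.

Caprace later removed the boundedness assumption for split Kac-Moody groups over fields with at least four elements (\cite{Ca09}, Theorem~A). Hainke \cite{Hai11} dealt with $2$-spherical almost split groups in characteristic~$0$, and Bischof \cite{Bi25} with twin root data over $\mathbb{F}_2$ of $2$-complete $\tilde A_2$-free type. These results rely on the theory of algebraic groups or on the finiteness of the root groups.

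In this paper we remove all three kinds of hypotheses when the Weyl group is affine. The infinite dihedral group is counted as affine, and all Coxeter systems have finite rank.

\begin{theo_intro}
Let $\cD=(G,(U_\alpha)_{\alpha\in\Phi})$ and $\cD'=(G',(U'_\beta)_{\beta\in\Phi'})$ be faithful twin root data. Assume that all irreducible components of $\cD$ are of affine type, and that no irreducible component of $\cD'$ is spherical. Then every group isomorphism $\varphi:G\to G'$ induces an isomorphism of $\cD$ to $\cD'$.
\end{theo_intro}

The conclusion means that $\{\varphi(U_\alpha)\}$ is $G'$-conjugate to $\{U'_\beta\}$; see Section~\ref{s:trd}. Faithfulness cannot simply be dropped, since a direct product $G_1\times G_2$ inherits a twin root datum from each factor. If $G$ is generated by its root groups, or if its torus is abelian, then the kernel of the action on the twin building is the centre, and the theorem applies to the central quotient.

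The theorem covers many groups which are not Kac-Moody groups. Examples are the projective elementary groups over twisted Laurent polynomial rings $D[t,t^{-1};\sigma]$, where $D$ is any skew field, and the groups acting on twin trees which Tits built from arbitrary rank one groups (\cite{Ti89}, \S9). In the latter case the root groups need not be solvable, and the Levi factors need not be rigid.

\begin{corintro}\label{c:1}
Let $\cD$ be a faithful twin root datum of affine type. Then every automorphism of $G$ preserves bounded subgroups. It is induced by an automorphism of the twin building, which may permute types and, on each irreducible factor, signs.
\end{corintro}

\begin{corintro}\label{c:2}
Let $\cD$ and $\cD'$ be faithful twin root data without spherical components. An isomorphism $\varphi:G\to G'$ matches their irreducible components, affine ones with affine ones, and induces isomorphisms between the groups acting on the corresponding factors. It induces an isomorphism of $\cD$ to $\cD'$ if and only if it does so on each non-affine component.
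\end{corintro}

One would like to have the theorem for all non-spherical types. We do not prove this: isomorphisms between two irreducible non-affine components are not treated here. One of our tools does hold for every type. If a group with an irreducible non-spherical twin root datum of rank at least~$3$ acts on a tree, and its root groups have no common fixed end, then a Borel subgroup fixes a vertex (Theorem~\ref{t:tree}). This is an analogue, for arbitrary root groups, of the superrigidity of twin building lattices \cite{CR09}.

The affine case has a difficulty of its own. Root groups can have unbounded orbits on other Euclidean buildings, as valuations of the ground field show. We therefore do not start from bounded subgroups. We first recover the spherical building at infinity of the twin building, studied by Ronan and Tits \cite{RT94,Ro03}, and only then the twin building itself. The main tool is Serre's complete reducibility \cite{Se05}. The proof of Lemma~\ref{l:unbounded} adapts an idea of Shalom \cite{Sh06}, and that of Proposition~\ref{p:apt} begins with the usual construction of a valuation of a root datum \cite{BT72}.

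The paper is organized in the following way. Section~\ref{s:prelim} collects notation and facts on group actions. Section~\ref{s:inf} studies the building at infinity, and Section~\ref{s:tree} studies actions on trees. In Section~\ref{s:apt} we recover twin apartments from the building at infinity. Irreducible data are treated in Sections~\ref{s:one} and~\ref{s:high}, and the theorem and its corollaries are deduced in the last section.

\section{Preliminaries}\label{s:prelim}

Our references are \cite{AB08}, \cite{BH99} and Sections 2 and 3 of \cite{CM06}.

\subsection{Twin root data}\label{s:trd}

Let $\cD=(G,(U_\alpha)_{\alpha\in\Phi})$ be a twin root datum of type $(W,S)$. We write $\Delta=(\Delta_+,\Delta_-)$ for its twin building, $\Sigma=(\Sigma_+,\Sigma_-)$ for the fundamental twin apartment and $\op$ for the opposition map of a twin apartment. The groups $N$ and $H$ are the stabilizer and the pointwise stabilizer of $\Sigma$, the standard Borel subgroups are $B_\pm$, and $G^\dagger$ is the normal subgroup generated by the root groups. A root $\alpha$ is a half of $\Sigma_+$; the twin root $(\alpha,\op(-\alpha))$ is denoted by the same letter. For $1\ne u\in U_\alpha$ there are nontrivial $u',u''\in U_{-\alpha}$ such that $\mu(u)=u'uu''$ lies in $N$ and induces the reflection $s_\alpha$. The objects attached to a second datum $\cD'$ carry a prime.

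We shall use the following standard facts.

\begin{itemize}
\item[(F1)] Two spherical residues of opposite signs meet a common twin apartment, and their common stabilizer is transitive on such twin apartments. If $\Sigma$ is one of them, this stabilizer is generated by $H$ and the $U_\alpha$ such that $\alpha$ meets both residues.
\item[(F2)] The group $U_\alpha$ fixes all chambers having a panel in the interior of $\alpha$. It is sharply transitive on the twin apartments containing $\alpha$, and on the chambers outside $\alpha$ of any panel on its wall.
\item[(F3)] Let $x\in\Sigma_+$ and $y\in\Sigma_-$ be chambers. Let $\beta_1,\dots,\beta_k$ be the roots containing $x$ but not $\op(y)$, ordered along a minimal gallery. Then $U(x,y):=U_{\beta_1}\cdots U_{\beta_k}$ is a group, and $[U_{\beta_i},U_{\beta_j}]\le U_{\beta_{i+1}}\cdots U_{\beta_{j-1}}$ for $i<j$. No nontrivial element of $U(x,y)$ fixes a chamber opposite $y$. Every prenilpotent pair of roots occurs in such a sequence.
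\item[(F4)] The stabilizer of two opposite spherical residues carries a spherical twin root datum, whose building is either residue. In it, the unipotent radical of the stabilizer of a simplex is sharply transitive on the opposite simplices.
\item[(F5)] An automorphism of $\Delta$ fixing two opposite chambers and all chambers adjacent to one of them is trivial.
\end{itemize}

If $W$ is irreducible, each $W$-orbit of roots spans the space of the geometric representation. In particular these orbits are infinite if $W$ is infinite.

Two twin root data on the same group are called \textbf{conjugate} if their sets of root groups are conjugate. By Proposition~2.10 of \cite{CM06}, this implies that the identity induces an isomorphism between them. We shall identify $G$ with $G'$ by means of $\varphi$, so that the theorem asserts that $\cD$ and $\cD'$ are conjugate.

\subsection{Metric realizations}

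Let $X_\pm$ be the CAT(0) realization of $\Delta_\pm$; in the irreducible affine case we take the Euclidean one. It is complete and finite-dimensional, and every element of $G$ is elliptic or hyperbolic on it \cite{Br99}. A subset of $G$ is \textbf{bounded on} a $G$-space if it moves a base point within a bounded set. Finite products of bounded subsets are bounded, and a bounded subgroup has a fixed point. A subgroup is \textbf{locally bounded} if its finitely generated subgroups are bounded.

\begin{lem}\label{l:normal}
Let $\cD$ be faithful, irreducible and non-spherical, let $M$ be a nontrivial normal subgroup of $G$ and let $\eps\in\{+,-\}$.
\begin{itemize}
\item[(i)] $M$ is transitive on the chambers of $\Delta_\eps$.
\item[(ii)] If each element of $M$ has bounded displacement on a set $E\subseteq X_\eps$, then $E$ is bounded. In particular $M$ fixes no point of $\partial X_\eps$.
\end{itemize}
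\end{lem}

\begin{proof}
(i) On each half, $M$ is either trivial or chamber-transitive (\cite{Bo81}, IV.2.7, Lemma~2). If it is trivial on one half, it preserves the codistance from a chamber, so it is not transitive on the other. It is then trivial on both halves, contrary to faithfulness.

(ii) Suppose that $y_k\in E$ tends to infinity, and let $b$ be an ultralimit of the functions $d(\cdot,y_k)-d(x_0,y_k)$. It is convex and $1$-Lipschitz. For $m\in M$ the distances $d(y_k,my_k)$ are bounded, so $b\circ m-b$ is constant. The constant is $0$ if $m$ is elliptic. By (i), $M$ is generated by elements which stabilize a panel. Hence $b$ is $M$-invariant, and it factors through the compact model chamber.

Thus $b$ attains its minimum on a nonempty convex $W$-invariant subset $C$ of an apartment. This set lies in no wall, since reflections have infinite conjugacy classes and $W$ acts properly. A geodesic which is not contained in a wall meets it at most once. Hence a point $z\in C$ lying on as few walls as possible lies on none. A small closed ball $B(z,r)$ of $X_\eps$ is then compact. On this ball each $d(\cdot,y_k)$ drops by $r$ from its value at $z$, and therefore so does $b$. This contradicts $z\in C$.
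\end{proof}

\begin{lem}\label{l:nilp}
A finitely generated nilpotent subgroup $K\le G$ stabilizes a flat of $X_\eps$, possibly a point, on which it acts by translations. Hence $K$ fixes the endpoints of the axes of its hyperbolic elements, and $K$ is bounded if it is generated by elliptic elements.
\end{lem}

\begin{proof}
We prove the first assertion for any semisimple action of $K$ on a complete CAT(0) space, by noetherian induction on the kernel. If the action is nontrivial, choose $z\in K$ which is central and nontrivial modulo the kernel. The minimal set of $z$ is $K$-invariant. It is either the fixed set $Y$ of $z$, or a product $Y\times\mathbb{R}$ where $K$ acts on $\mathbb{R}$ by translations. In both cases $K$ acts semisimply on $Y$ with a larger kernel (\cite{BH99}, II.6.8 and II.6.9), and the induction applies.
\end{proof}

\begin{prop}\label{p:centre}
Let $V\le G$ be locally bounded but unbounded on $X_\eps$. Then there is a canonical point $\zeta(V)\in\partial X_\eps$, fixed by the normalizer of $V$, which is at angle at most $\pi/2$ from every $V$-fixed point of $\partial X_\eps$.
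\end{prop}

\begin{proof}
Apply Theorem~1.1 of \cite{CL10} to the fixed sets of the finitely generated subgroups of $V$. It shows that the set of $V$-fixed points at infinity is nonempty and of intrinsic radius at most $\pi/2$. Its points which are within $\pi/2$ of all the others have a unique circumcentre \cite{BL05}.
\end{proof}

\subsection{Complete reducibility}

A group of type-preserving automorphisms of a thick spherical building is \textbf{completely reducible} if each simplex it fixes is opposite a simplex it fixes. Note that a group which is not completely reducible fixes a nonempty simplex.

\begin{prop}\label{p:clifford}
A normal subgroup of a completely reducible group is completely reducible.
\end{prop}

\begin{proof}
Serre deduces this from Tits' centre conjecture in \S2 of \cite{Se05}, and the conjecture is proved in \cite{MT06,LR11,RC13}.
\end{proof}

\section{The building at infinity}\label{s:inf}

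In this section $\cD$ is faithful and of irreducible affine type, so that $X_\pm$ are Euclidean buildings of some dimension $n\ge1$. A point of the spherical building $\partial X_\eps$ is called \textbf{rational} if it lies in the boundary of a twin apartment. We study the action of $G$ on these points.

Set $A:=\partial\Sigma_+$. The boundary at infinity $\partial\alpha$ of a root $\alpha$ is a root of $A$. For a root $a$ and a nonempty simplex $\sigma$ of $A$, we put
$$V_a:=\la U_\alpha\mid\partial\alpha=a\ra,\qquad V(\sigma):=\la V_a\mid\sigma\subseteq a,\ \sigma\not\subseteq -a\ra .$$
Let $L(\sigma)$ be generated by the stabilizer of $\sigma$ in $N$ and by the $V_a$ with $\sigma\subseteq a\cap(-a)$. Let $Q(\sigma)$ be the stabilizer of $\sigma$ in $G$. The commutator axiom gives
\begin{equation}\label{e:comm}
[V_a,V_b]\le\la V_e\mid e\text{ strictly between }a\text{ and }b\ra\qquad(a\ne\pm b).
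\end{equation}
In particular $L(\sigma)$ normalizes $V(\sigma)$ and $V(-\sigma)$.

\subsection{Ascending rays}

Given points $x\in X_\eps$ and $y\in X_{-\eps}$, choose a twin apartment containing both and set $d^*(x,y):=d(x,\op(y))$. By (F1) this does not depend on the choice. The function $d^*(\cdot,y)$ is $1$-Lipschitz. We call $x$ and $y$ \textbf{opposite} if $d^*(x,y)=0$.

If $d^*(x,y)>0$, the ray issuing from $x$ and pointing away from $\op(y)$ is called the \textbf{ascending ray} of $(x,y)$. Its endpoint is denoted by $\zeta(x,y)$ and is rational. The ray lies in every closed twin root containing $x$ and $y$. So by (F1) it is fixed by the stabilizer of $(x,y)$, and it lies in every twin apartment containing $x$ and $y$.

We shall also use the following property of Euclidean buildings.
\begin{itemize}
\item[(E)] If $\zeta$ and $\bar\zeta$ are antipodal, every ray towards $\zeta$ has a subray which lies on a line joining $\bar\zeta$ to $\zeta$.
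\end{itemize}
Indeed, the angle under which $\zeta$ and $\bar\zeta$ are seen from a point moving along the ray tends to $\pi$ and takes finitely many values.

\begin{lem}\label{l:down}
Let $\lambda:=d^*(x,y)>0$.
\begin{itemize}
\item[(i)] If the ascending ray of $(x,y)$ is prolonged backwards by any geodesic segment of length $\lambda$, its new origin is opposite $y$.
\item[(ii)] A subgroup fixing $x$, $y$ and an antipode of $\zeta(x,y)$ fixes a point opposite $y$.
\item[(iii)] If $c$ is a chamber of $A$, no nontrivial element of $V(c)$ fixes a chamber of $\partial X_+$ opposite $c$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $r$ be the prolonged ray, with $r(\lambda)=x$. Cut $r([0,\lambda])$ into segments contained in cells. Let $r([t_1,t_2])$ be one of them, and suppose that $d^*(r(t_2),y)=t_2$ and that $r([t_2,\infty))$ is ascending. A twin apartment containing $y$ and this segment contains $r([t_1,\infty))$, which is a straight ray pointing away from $\op(y)$. Hence $d^*(r(t_1),y)=t_1$, and we conclude by induction.

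(ii) By (E) the subgroup fixes a line containing a subray of the ascending ray. Apply (i).

(iii) The element lies in $U(x,y)$ for suitable chambers $x$ and $y$, with $x$ far in the direction of $c$ and $\op(y)$ far in the direction of $-c$. Apply (ii) to interior points of these chambers, and use (F3).
\end{proof}

\subsection{Rational points}

\begin{lem}\label{l:stab}
We have $Q(\sigma)=L(\sigma)V(\sigma)$. This group is transitive on the twin apartments having $\sigma$ at infinity, and every point of $X_-$ lies in one of them.
\end{lem}

\begin{proof}
The group $Q:=L(\sigma)V(\sigma)$ fixes $\sigma$ and contains $U_\alpha$ whenever $\sigma\subseteq\partial\alpha$. We use the following folding procedure. Let a gallery of length $k$ lead from a chamber $x_0$ of $\Sigma$ to a chamber $x$. Consider the first panel at which it leaves $\Sigma$, and either of the two twin roots $\alpha$ bounded by that panel. By (F2), some element of $U_\alpha$ maps the rest of the gallery to a gallery starting in $\Sigma$. After at most $k$ such steps, $x$ has been moved into $\Sigma$. The panels used and the image of $x$ are within distance $k$ of $x_0$.

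At each step we may choose $\alpha$ with $\sigma\subseteq\partial\alpha$. Hence $X_-=Q\Sigma_-$.

Let now $\Sigma^1$ be a twin apartment with $\sigma\subseteq\partial\Sigma^1_+$. Modulo $Q$ we may assume that $\Sigma^1_-$ and $\Sigma_-$ share a chamber $y$. Take a ray of $\Sigma_+$ towards an interior point of $\sigma$. There are an integer $k$ and chambers $x_0$, arbitrarily far along this ray, which are within distance $k$ of some chamber $x\in\Sigma^1_+$. If $x_0$ is far enough, every twin root $\alpha$ of $\Sigma$ containing $y$ and a chamber within distance $k$ of $x_0$ satisfies $\sigma\subseteq\partial\alpha$. We fold $x$ into $\Sigma$ using roots which contain $y$. After this, $\Sigma^1$ is the image of $\Sigma$ under an element of $U(x,y)$, and $U(x,y)\le Q$.

So $Q$ is transitive on these twin apartments. It contains the stabilizer of $\sigma$ in $N$, and hence equals $Q(\sigma)$.
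\end{proof}

Thus $V(g\sigma):=gV(\sigma)g^{-1}$ is well defined for all $g\in G$. The same lemma holds for $X_-$. It shows that $\zeta\in A$ has the same stabilizer as the antipode of $\op(\zeta)$ in $\partial\Sigma_-$. We use this to identify, $G$-equivariantly, the complexes of rational points of $\partial X_+$ and of $\partial X_-$, and we denote both by $\Delta_\infty$.

The next result is essentially due to Ronan \cite{Ro03}. We give a proof.

\begin{prop}\label{p:building}
The complex $\Delta_\infty$ is a thick convex subbuilding of $\partial X_\pm$. The group $G$ acts on it faithfully and chamber-transitively.
\end{prop}

\begin{proof}
Fix $y\in X_-$. Given a rational point $\zeta$, choose a twin apartment containing $y$ and $\zeta$, and normalize the Busemann function $b_\zeta$ so that it vanishes at $\op(y)$. Since $d^*(\cdot,y)$ is $1$-Lipschitz, we have $b_\zeta(o)\ge0$ for every point $o$ opposite $y$.

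Let $x\in X_+$ with $\lambda=d^*(x,y)>0$, and let $e$ be the direction at $x$ of the ascending ray. Prolong this ray backwards inside an apartment containing its germ and $\zeta$. Since $b_\zeta$ is affine on that apartment, Lemma~\ref{l:down}(i) gives
\begin{equation}\label{e:HN}
-b_\zeta(x)\le\lambda\cos\angle_x(e,\zeta).
\end{equation}

Let $\zeta$ and $\zeta'$ be rational points at angle $\theta<\pi$, with midpoint $m$. Let $r$ be a ray towards $m$ in an apartment containing $\zeta$ and $\zeta'$, and take $x=r(t)$. Then $\lambda\le t+O(1)$, while $-b_\zeta(x)$ and $-b_{\zeta'}(x)$ both equal $t\cos(\theta/2)+O(1)$. For large $t$ we thus have $\lambda>0$, and by (\ref{e:HN}) both $\angle_x(e,\zeta)$ and $\angle_x(e,\zeta')$ are at most $\theta/2+o(1)$. The space of directions at $x$ is CAT(1) and $\angle_x(\zeta,\zeta')=\theta$. Therefore $\angle_x(e,m)\to0$.

For large $t$, the germ of $r$ at $x$ consequently lies in the closed cell spanned by the germ of the ascending ray. So it lies in every twin apartment containing $x$ and $y$. It follows that a subray of $r$ stays in one twin apartment, and $m$ is rational.

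Hence $\Delta_\infty$ is a convex subcomplex which is a union of apartments, and so it is a subbuilding. A nontrivial element of $U_\alpha$ moves all chambers of $A$ outside $\partial\alpha$, which gives thickness. Chamber-transitivity is clear. The kernel of the action stabilizes $\Sigma_+$, so it is trivial by Lemma~\ref{l:normal}(i).
\end{proof}

\subsection{Unipotent radicals}

Suppose that $n\ge2$. An \textbf{elation} of a root $a$ of $\Delta_\infty$ is an automorphism fixing all chambers with a panel in the interior of $a$. The elations of $a$ act freely on the apartments containing $a$, and on the chambers outside $a$ through any panel of its wall (\cite{AB08}, Lemma~7.25).

\begin{lem}\label{l:unip}
Let $c$ be a chamber of $A$ and let $a_1,\dots,a_n$ be the corresponding simple roots.
\begin{itemize}
\item[(i)] If $n\ge2$, then $V_a$ consists of elations of $a$.
\item[(ii)] If $1\ne u_i\in V_{a_i}$ for all $i$, every simplex of $\Delta_\infty$ fixed by $u_1,\dots,u_n$ is a face of $c$.
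\item[(iii)] If $n\ge2$, then $V(c)$ is nilpotent and is the product of the $V_a$ with $c\subseteq a$, in a suitable order.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\pi$ be a panel in the interior of $a$. The group $V(\pi)$ contains $V_a$ and fixes the two chambers of $A$ through $\pi$. It is normal in $Q(\pi)$, which is transitive on the rational chambers through $\pi$ by Lemma~\ref{l:stab}. So it fixes all of them.

(ii) For $n=1$ this is Lemma~\ref{l:down}(iii). Let $n\ge2$. If the $u_i$ fix a simplex which is not a face of $c$, they fix a minimal gallery from $c$ to that simplex, and hence a chamber adjacent to $c$. This contradicts (i).

(iii) We first show that $V_a$ is nilpotent. Include $a$ in an irreducible subsystem of rank two of the form $b_1=a,b_2,\dots,b_{2m}$, consisting of all roots in a plane in cyclic order, with $m\ge3$. By (\ref{e:comm}), the group $V_a$ stabilizes the series
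$$1\le V_{b_2}\le V_{b_2}V_{b_3}\le\dots\le V_{b_2}\cdots V_{b_m},$$
that is, it acts trivially on its factors. Suppose that $v\in V_a$ centralizes the last term. As $-b_m=b_{2m}$ is adjacent to $b_1$, the element $v$ centralizes both $V_{b_m}$ and $V_{-b_m}$. It then commutes with an element of $N$ inducing the reflection of $b_m$. So $v\in V_{b_1}\cap V_{b_{m-1}}$, and $v=1$ by (i). Thus $V_a$ embeds in the stability group of a finite series, which is nilpotent by a theorem of P.~Hall (\cite{Hal58}, Theorem~1).

Now order the roots containing $c$ along a minimal gallery from $c$ to $-c$, and let $V_{[i,j]}$ be generated by the groups $V_a$ with indices $i,\dots,j$. By (\ref{e:comm}), for $i<j$ it is the product of its normal subgroups $V_{[i,j-1]}$ and $V_{[i+1,j]}$, and also of $V_{[i,j-1]}$ and $V_{[j,j]}$. The result follows by induction from Fitting's theorem.
\end{proof}

\subsection{Centralizers of completely reducible subgroups}

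\begin{prop}\label{p:cr}
Let $K\le G$ be bounded on both $X_+$ and $X_-$, and completely reducible on $\Delta_\infty$. Let $C$ be its centralizer in $G$. Then every point $\zeta\in\partial X_+$ fixed by $K$ and $C$ has an antipode fixed by $C$.
\end{prop}

\begin{proof}
Let $F_\pm$ be the fixed set of $K$ in $X_\pm$. By Lemma~\ref{l:down}(ii), every point of $F_\pm$ is opposite some point of $F_\mp$. Fix $v\in F_+$, and let $\Gamma$ be the set of $K$-fixed directions at $v$. It is a convex subset of a spherical building.

\emph{Every $f\in\Gamma$ has an antipode in $\Gamma$.} Choose $v'\in F_+$ close to $v$ in the direction $f$, and $y\in F_-$ opposite $v'$. The ascending ray of $(v,y)$ is fixed by $K$ and points away from $v'$.

It follows that geodesics of $\Gamma$ can be prolonged in $\Gamma$. Indeed, to prolong one beyond $f$, take a nearby earlier point $f'$ and join $f$ to an antipode of $f'$ in $\Gamma$.

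\emph{If $f_1,f_2\in\Gamma$ are antipodes of $f\in\Gamma$, some $g\in C$ fixes $v$ and maps $f_1$ to $f_2$.} Choose $y\in F_-$ opposite $v$, and let $L\ge K$ be the stabilizer of $(v,y)$. By (F4), the unipotent radical of the stabilizer of $f$ in $L$ contains a unique element $g$ with $gf_1=f_2$. As $K$ normalizes this radical and fixes $f_1$ and $f_2$, it centralizes $g$.

Let $e\in\Gamma$ be the direction of $\zeta$, and let $\bar e\in\Gamma$ be an antipode of $e$. Since $C$ fixes $\zeta$, the preceding paragraph shows that $e$ is the only antipode of $\bar e$ in $\Gamma$. Every point of $\Gamma$ lies on a geodesic of length $\pi$ in $\Gamma$ issuing from $\bar e$, and this geodesic must end at $e$. Hence $\bar e$ is the only antipode of $e$ in $\Gamma$.

This holds for all $v\in F_+$. So each point of $F_+$ lies on a unique line of $F_+$ with endpoint $\zeta$. Let $\bar\zeta$ be the other endpoint of one such line. By (E), any other such line shares a ray with a line from $\bar\zeta$ to $\zeta$. The latter is fixed by $K$, so the two lines coincide. Thus all these lines end at $\bar\zeta$. As $C$ permutes them, it fixes $\bar\zeta$.
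\end{proof}

\section{Actions on trees}\label{s:tree}

The result of this section is valid for all non-spherical irreducible types. Roots are regarded here as subsets of $W$.

For a group $K$ acting on a tree, let $\Lambda(K)$ be the set of ends at which an orbit accumulates. It is empty if and only if $K$ is bounded. If $K$ is unbounded and has no hyperbolic element, then $K$ fixes a unique end, and $\Lambda(K)$ consists of that end.

\begin{theo}\label{t:tree}
Let $\cD$ be irreducible and non-spherical. Let $G$ act without inversions on a tree $T$, in such a way that $G^\dagger$ fixes no end.
\begin{itemize}
\item[(i)] If all root groups are bounded on $T$, then $B_+$ or $B_-$ fixes a vertex.
\item[(ii)] Otherwise $W$ is infinite dihedral. For each end $c$ of $\Sigma_+$, the group $V(c)$ then consists of elliptic elements and fixes a unique end of $T$.
\end{itemize}
\end{theo}

\begin{proof}
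We start with (ii). Let $\Psi\ne\emptyset$ be the $W$-invariant set of roots $\alpha$ such that $U_\alpha$ is unbounded, and write $\Lambda_\alpha:=\Lambda(U_\alpha)$.

\emph{Let $\alpha\in\Psi$, and let $\gamma\ne\alpha$ form a prenilpotent pair with $\alpha$. Then $U_\gamma$ fixes $\Lambda_\alpha$ pointwise. If $\gamma\in\Psi$, then $\Lambda_\gamma=\Lambda_\alpha$ and this set has at most two points.}

Place $\alpha$ and $\gamma$ in a sequence as in (F3). By induction along it, we may assume that no root of $\Psi$ occurs between them. The product of the intermediate root groups is then a bounded group, normalized by $U_\alpha$ and $U_\gamma$ and containing their commutator. On its fixed tree, $U_\alpha$ and $U_\gamma$ commute. So each fixes the limit set of the other pointwise. If both are unbounded, neither limit set has three points. If one has two points, both groups stabilize the line joining them, and the limit sets agree. Otherwise each limit set is the unique fixed end of its group, and they agree again.

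Fix $\alpha\in\Psi$. Each root other than $\pm\alpha$ is prenilpotent with $\alpha$ or with $-\alpha$. Since $\Psi$ is infinite, $U_\alpha$ also fixes $\Lambda_\alpha$ pointwise. Hence $G^\dagger$ fixes $\Lambda_\alpha\cap\Lambda_{-\alpha}$ pointwise, and this intersection is empty. Thus $\Psi$ is the disjoint union of $\Psi^+:=\{\beta\in\Psi\mid\Lambda_\beta=\Lambda_\alpha\}$ and $-\Psi^+$.

For $\beta,\gamma\in\Psi^+$ the pair $\{\beta,-\gamma\}$ is not prenilpotent, so $\beta$ and $\gamma$ are nested. Therefore $\Psi^+$ is an infinite chain with finite intervals. For $\beta\in\Psi^+$, the map $\gamma\mapsto-s_\beta(\gamma)$ is an order-reversing bijection of $\Psi^+$ fixing $\beta$. So $\Psi^+=\{\beta_j\mid j\in\mathbb{Z}\}$ with $\beta_{j+1}=-s_{\beta_j}(\beta_{j-1})$. In the geometric representation, $\Psi$ then spans a plane. Hence $|S|=2$.

Suppose that $\Lambda_{\pm\alpha}$ bound lines $\ell_\pm$. Then $U_\alpha$ contains a hyperbolic element $u$. The element $\mu(u^k)=u'u^ku''$ maps $\ell_-$ to $\ell_+$, and $u'$ and $u''$ stabilize $\ell_-$. So $d(u^k\ell_-,\ell_-)=d(\ell_+,\ell_-)$ for all $k\ge1$. The left side tends to infinity, because $\ell_+$ and $\ell_-$ have no common end. This contradiction shows that $\Lambda_{\pm\alpha}$ are single ends. Each group $V(c)$ is now unbounded and generated by elliptic elements fixing one of these ends, which proves (ii).

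We turn to (i). The group $H$ stabilizes the fixed tree of each $U_\alpha$, so $G^\dagger$ fixes $\Lambda(H)$ pointwise. Hence $H$ is bounded, and $W$ acts on its fixed tree. Let $T_\alpha$ be the fixed tree of $HU_\alpha$. If $\{\alpha,\beta\}$ is prenilpotent, then $T_\alpha\cap T_\beta\ne\emptyset$ by (F3). The Bruhat decomposition in rank one shows that $T_\alpha\cap T_{-\alpha}$ is nonempty as well, and $s_\alpha$ fixes it pointwise.

Call $\{\alpha,\beta\}$ \textbf{separated} if $T_\alpha\cap T_\beta=\emptyset$. Then either $\alpha\cap\beta=\emptyset$ (first kind) or $(-\alpha)\cap(-\beta)=\emptyset$ (second kind).

Suppose that there is no separated pair of the second kind. Then the $T_\alpha$ with $\alpha>0$ meet pairwise, so $B_+$ is locally bounded. If it is unbounded, then $\Lambda(B_+)$ is a single end $\xi$. For $s\in S$ we have $B_+=U_{\alpha_s}(B_+\cap sB_+s)$, so this intersection is unbounded and $s\xi=\xi$. Then $G$ fixes $\xi$, which is excluded. So $B_+$ fixes a vertex. In the same way, $B_-$ fixes a vertex if there is no pair of the first kind. It remains to show that the two kinds do not occur together.

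Let $\{\alpha,\beta\}$ be separated, and let $[p,q]$ be the shortest path from $T_\alpha$ to $T_\beta$. The tree $T_{-\alpha}$ meets both $T_\alpha$ and $T_\beta$, so it contains $[p,q]$. Hence $s_\alpha$ fixes $p$. It moves the first edge of $[p,q]$, which lies in $T_{-\alpha}$ but not in $T_\alpha$. The same holds for $s_\beta$ at $q$. Therefore $\tau:=s_\alpha s_\beta$ is hyperbolic, and the trees $\tau^kT_\alpha$ converge to its attracting end $\xi$ as $k\to+\infty$.

Assume that the pair is of the first kind. Then the roots $\alpha_k:=\tau^k\alpha$ decrease and have empty intersection. If a root $\gamma$ meets all the $\alpha_k$, it is prenilpotent with $\alpha_k$ for large $k$, and hence $\xi\in\partial T_\gamma$. This applies equally to all $W$-translates of the pair.

Suppose that $\{\gamma,\delta\}$ is separated of the second kind. If $|S|\ge3$, we claim that for some $w\in W$ both $\gamma$ and $\delta$ meet all the roots $w\alpha_k$. Then $T_\gamma$ and $T_\delta$ share an end, a contradiction. If $W$ is affine, choose $w$ so that the wall of $w\alpha$ is not parallel to those of $\gamma$ and $\delta$. If $W$ is not affine, we use that for any two disjoint non-opposite roots there is a root disjoint from both (\cite{CR09}, Theorem~14). This gives a root $\rho\subseteq\gamma\cap\delta$. Either $\rho$ meets all the $\alpha_k$, or $s_\rho\alpha_k\subseteq\rho$ for large $k$. So $w=1$ or $w=s_\rho$ will do.

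If $|S|=2$, we may assume that $\gamma$ contains $\alpha_k$ for large $k$, so that $\xi\in\partial T_\gamma$. The element $\tau':=s_\gamma s_\delta$ enlarges $\gamma$. Hence $\tau'$ and $\tau$ translate the Coxeter line in opposite directions, and $\xi$ is the repelling end of $\tau'$ in $T$. But the trees $\tau'^kT_\gamma$ all have the end $\xi$, and they converge to the attracting end of $\tau'$. This is the final contradiction.
\end{proof}

\section{Recovering twin apartments}\label{s:apt}

From now on $\cD$ and $\cD'$ are two faithful twin root data on the same group $G$. In this section and the next two, both are irreducible and non-spherical, and $\cD$ is affine of dimension $n$.

\begin{prop}\label{p:apt}
Assume that $\cD'$ is affine, that $\Delta_\infty$ and $\Delta'_\infty$ are $G$-equivariantly isomorphic, and that all elements of the groups $U_\alpha$ are elliptic on $X'_+$ and $X'_-$. Identify $\Delta_\infty$ with $\Delta'_\infty$. Then $A$ is the boundary of a twin apartment $\Sigma'$ of $\Delta'$. Moreover, each $U_\alpha$ fixes a twin root $\beta$ of $\Sigma'$ with $\partial\beta=\partial\alpha$.
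\end{prop}

\begin{proof}
Let $A_\pm$ be the apartment of $X'_\pm$ with boundary $A$. Take $1\ne u\in U_\alpha$, and write $a=\partial\alpha$ and $\mu(u)=u'uu''$.

The union of the flats of $X'_\eps$ parallel to the wall of $a$ is a product $T\times\mathbb{R}^{n-1}$, where $T$ is a tree. In it $A_\eps=\ell\times\mathbb{R}^{n-1}$, where $\ell$ is a line whose ends $\xi$ and $\eta$ correspond to $a$ and $-a$. The elements $u$, $u'$ and $u''$ are elliptic and fix the wall at infinity, so they act trivially on the second factor.

The element $u$ fixes $\xi$ but not $\eta$. Its fixed set in $\ell$ is therefore the ray $[p,\xi)$, where $p$ is the centre of the tripod $(\xi,\eta,u\eta)$, and also of the tripod $(\xi,\eta,u^{-1}\eta)$. Since $\mu(u)$ exchanges $\xi$ and $\eta$, we have $u\eta=u'^{-1}\xi$ and $u^{-1}\eta=u''\xi$. Hence $u'$ and $u''$ fix $p$ as well. So there is a wall $M_\eps(u)$ of $A_\eps$ with the following properties: it bounds the half of $A_\eps$ fixed by $u$, it is fixed by $u'$, and $\mu(u)$ acts on $A_\eps$ as the reflection in it.

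Let $c$ be a chamber of $A$ with simple roots $a_1,\dots,a_n$. For each $i$ choose a nontrivial $u_i$ in a root group $U_{\alpha_i}$ with $\partial\alpha_i=a_i$. The walls $M_\eps(u_i)$ meet in a point $p_\eps$, which is fixed by all $u_i$ and $u'_i$. By Lemma~\ref{l:unip}(ii), the rational points fixed by all $u_i$ lie in $c$, and those fixed by all $u'_i$ lie in $-c$. If $p_+$ and $p_-$ were not opposite, then $\zeta(p_+,p_-)$ would lie in both. So they are opposite.

Let $\zeta$ be an interior point of $c$, and let $x\ne p_+$ be a point close to $p_+$ on the ray $[p_+,\zeta)$. The ascending ray of $(x,p_-)$ prolongs the segment $[p_+,x]$, so its endpoint has the same type as $\zeta$. This endpoint is rational and fixed by all $u_i$. Hence it equals $\zeta$. In the same way, a point $\bar x$ close to $p_+$ on the opposite ray of $A_+$ gives $\zeta(\bar x,p_-)=-\zeta$. By (F4) there is a twin apartment $\Sigma'$ containing $p_-$, $x$ and $\bar x$. It contains both ascending rays, so its boundary is $A$ and $\Sigma'=(A_+,A_-)$.

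For $1\ne u\in U_\alpha$, the element $\mu(u)$ stabilizes $\Sigma'$ and commutes with its opposition map. Hence $M_-(u)=\op(M_+(u))$, and the fixed set of $u$ in $\Sigma'$ is a twin root $\beta(u)=(\beta_+(u),\beta_-(u))$ with boundary $a$. Suppose that $\beta_+(v)\subsetneq\beta_+(u)$ for some nontrivial $u,v\in U_\alpha$. Then $\beta_-(u)\subsetneq\beta_-(v)$. The fixed set of $vu$ in $\Sigma'$ is thus $(\beta_+(v),\beta_-(u))$, which is not a twin root. So $\beta(u)$ does not depend on $u$.
\end{proof}

\section{Twin trees}\label{s:one}

In this section $n=1$. By Lemma~\ref{l:normal}(ii), Theorem~\ref{t:tree} applies to the actions of $G$ on the trees $X_\pm$, with respect to the datum $\cD'$. By Lemma~\ref{l:down}(iii), a nontrivial element of a root group $U_\alpha$ fixes exactly one end of $X_+$.

\begin{lem}\label{l:edge}
If on each of the trees $X_+$ and $X_-$ one of the groups $B'_\pm$ fixes a vertex, then $\cD$ and $\cD'$ are conjugate.
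\end{lem}

\begin{proof}
Suppose that $B'_\eps$ fixes a vertex of $X_+$. Each of its rank one parabolic overgroups is a union of two double cosets, and so fixes a vertex too. These overgroups generate $G$, so they do not all fix the same vertex. Hence $B'_\eps$ fixes an edge $e$.

The stabilizer of $e$ is then a standard parabolic subgroup $P'_I$ of $\cD'$. It has exactly four overgroups, itself included. So $S'\setminus I=\{q,r\}$, and the vertices of $e$ have stabilizers $P'_{I\cup\{q\}}$ and $P'_{I\cup\{r\}}$. In particular $qr$ has infinite order.

Suppose that some $s\in I$ does not commute with $q$. The edges $qrq\,e$ and $qrsq\,e$ are at the same Weyl distance from $e$ in $\Delta_+$. So $qrq$ and $qrsq$ lie in the same double coset of $P'_I$, hence of $W'_I$. But the only reduced expressions of $qrsq$ are $qrsq$ and possibly $qsrq$. Thus $qrq$ and $qrsq$ are distinct elements, each of minimal length in its double coset. This is a contradiction. So $I$ commutes with $q$, and likewise with $r$. By irreducibility $I=\emptyset$.

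It follows that $X'_\eps$ is a tree which is $G$-equivariantly isomorphic to $X_+$. Similarly, one of the $X'_\pm$ is isomorphic to $X_-$. It is the other one, since $B_+$ is unbounded on $X_-$. We identify the two pairs of trees.

Two edges of opposite signs are opposite if and only if their common stabilizer fixes at least two ends of $X_+$. Indeed, in the contrary case this stabilizer contains a root group. So the two twinnings have the same opposition relation. The numerical codistance from $x$ to $y$ is the distance from $x$ to the set of edges opposite $y$. Hence the two twinnings have the same twin apartments and twin roots.

Let $\alpha$ be a twin root of $\Sigma$, with root groups $U_\alpha$ and $U'_\alpha$. By (F2), for each $u\in U_\alpha$ there is $v\in U'_\alpha$ such that $v^{-1}u$ fixes $\Sigma$, as well as all edges at the interior vertices of $\alpha$. By (F5) we have $u=v$. By symmetry $U_\alpha=U'_\alpha$.
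\end{proof}

\begin{theo}\label{t:one}
If $n=1$, then $\cD$ and $\cD'$ are conjugate.
\end{theo}

\begin{proof}
Suppose not. By Lemma~\ref{l:edge} and Theorem~\ref{t:tree}, the group $W'$ is infinite dihedral, and some root group of $\cD'$ is unbounded on $X_+$ or $X_-$. The situation is now symmetric, so some root group of $\cD$ is unbounded on one of the trees $X'_\pm$, say $X'_+$. By Theorem~\ref{t:tree}, all elements of root groups of either datum are elliptic on the trees of the other.

Let $c$ be an end of $\Sigma_+$. The group $V(c)$ fixes a unique end $\xi$ of $X'_+$, which is then fixed by $Q(c)$. We show that $\xi$ is rational.

Let $z\ne1$ belong to a root group $U_\alpha\le V(c)$. As $c$ is the only end of $X_+$ fixed by $z$, the centralizer of $z$ lies in $Q(c)$ and fixes $\xi$. The element $z$ fixes an edge of $X'_+$ and a vertex of $X'_-$. By projection it fixes an edge of $X'_-$. Choose interior points $x$ and $y$ of these edges which are not opposite. If $\zeta(x,y)=\xi$, we are done. Otherwise $z$ fixes two opposite edges by Lemma~\ref{l:down}(ii), and hence a twin apartment $\Sigma'$.

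Suppose that the rays from $\Sigma'_+$ towards $\xi$ leave it at a vertex $v$, through an edge $e$. Let $\beta$ be a twin root of $\Sigma'$ bounded by $v$. There is a unique $g\in U'_\beta$ mapping $e$ into $\Sigma'$. Since $z$ normalizes $U'_\beta$ and fixes $e$ and $\Sigma'$, it commutes with $g$. But $g$ fixes $v$ and moves $e$, so it moves $\xi$. This contradiction shows that $\xi$ is an end of $\Sigma'_+$.

Thus $Q(c)\le Q'(\xi)$ with $\xi\in\Delta'_\infty$. By symmetry $Q'(\xi)$ fixes a point of $\Delta_\infty$, which can only be $c$. So $Q(c)=Q'(\xi)$, and $\Delta_\infty$ and $\Delta'_\infty$ are isomorphic $G$-sets. By Proposition~\ref{p:apt}, all root groups of $\cD$ are bounded on $X'_+$. This is a contradiction.
\end{proof}

\section{Affine types of higher dimension}\label{s:high}

In this section $n\ge2$. We first study the action of the groups $V(\sigma)$ on $X'_\pm$, without knowing the type of $\cD'$.

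\begin{lem}\label{l:unbounded}
For each nonempty simplex $\sigma$ of $\Delta_\infty$, the group $V(\sigma)$ is locally bounded and unbounded on each of $X'_+$ and $X'_-$.
\end{lem}

\begin{proof}
Let $Y=X'_\pm$. Suppose that some $u\in V_a$ is hyperbolic on $Y$, with attracting point $\xi$. If $b\ne-a$, then $a$ and $b$ contain a common chamber of $A$. So $V_b$ fixes $\xi$, by Lemmas~\ref{l:unip}(iii) and~\ref{l:nilp}. Choose $b\ne\pm a$ whose reflection $s_b$ moves $a$. Then $V_{-a}$ is conjugate to $V_{-s_b(a)}$ under $\la V_b,V_{-b}\ra$, so it fixes $\xi$ too. Thus $G^\dagger$ fixes $\xi$, contrary to Lemma~\ref{l:normal}(ii) applied to $\cD'$. Therefore the nilpotent group $V(\sigma)$ is generated by elliptic elements. It is locally bounded by Lemma~\ref{l:nilp}.

Suppose that $V(\sigma)$ is bounded. Each $V_a$ is conjugate to a subgroup of $V(\sigma)$. By Lemma~\ref{l:unip}(iii), all the groups $V(\tau)$ are then bounded. Let $\tau$ be a nonempty simplex of $A$. The group $M:=\la V(\tau),V(-\tau)\ra$ is normal in $G$, since $G$ is generated by $M$ and $L(\tau)$. As $L(\tau)$ normalizes the bounded groups $V(\pm\tau)$, each element of $M$ has bounded displacement on any $L(\tau)$-orbit in $Y$. So $L(\tau)$ is bounded by Lemma~\ref{l:normal}(ii), and $Q(\tau)$ is bounded by Lemma~\ref{l:stab}.

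Now $G$ is chamber-transitive on the building $\Delta_\infty$, which has finite diameter and nonempty panels. Hence $G$ is a finite union of finite products of groups $Q(\tau)$. So $G$ is bounded on $Y$, which is absurd.
\end{proof}

By Proposition~\ref{p:centre} we obtain points $\zeta_\sigma:=\zeta(V(\sigma))\in\partial X'_+$, which depend $G$-equivariantly on $\sigma$.

\begin{prop}\label{p:affine}
The datum $\cD'$ is affine of dimension at least $2$.
\end{prop}

\begin{proof}
Suppose not. Then $G$ contains an element $g$ which is hyperbolic on $X'_+$ and has a contracting axis $\ell$. This is clear if $X'_+$ is a tree, and is proved in \S5 of \cite{CF10} if $W'$ is not affine. Let $p$ be the projection onto $\ell$. There is then a constant $D$ such that $[x,x']$ passes within distance $D$ of $p(x)$ whenever $d(p(x),p(x'))>D$ (\cite{BF09}, \S3). In particular, a ray which is not asymptotic to $\ell$ has bounded projection.

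Let $r$ and $r'$ be rays whose endpoints are at angle at most $\pi/2$, and suppose that $r$ has bounded projection. The segments $[r(t),r'(t)]$ leave every bounded set. So $d(p(r(t)),p(r'(t)))\le D$ for large $t$, and $r'$ has bounded projection too.

If $\sigma$ is a face of a chamber $c$, then $V(\sigma)\le V(c)$ fixes $\zeta_c$, so that $\angle(\zeta_\sigma,\zeta_c)\le\pi/2$. Hence any two points of the orbit $G\zeta_c$ are joined by a chain of at most $m$ steps of angle at most $\pi/2$, where $m$ is twice the diameter of $\Delta_\infty$. By Lemma~\ref{l:normal}(ii) this orbit is infinite. Let $r$ be a ray towards one of its points which is not an end of $\ell$. For every $k$ and large $t$ we obtain $d(p(r(t)),g^kp(r(t)))\le mD$. This is impossible for large $k$.
\end{proof}

The roles of $\cD$ and $\cD'$ are now symmetric.

\begin{prop}\label{p:iso}
The buildings $\Delta_\infty$ and $\Delta'_\infty$ are $G$-equivariantly isomorphic.
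\end{prop}

\begin{proof}
Fix a chamber $c$ of $A$. The groups $V(\sigma)$, for the nonempty faces $\sigma$ of $c$, are normal in the nilpotent group $V(c)$. They all contain $V_a$, where $a$ is the highest root. So their intersection contains a nontrivial central element $z$ of $V(c)$. Let $C$ be the centralizer of $z$ in $G$.

By Lemma~\ref{l:down}(iii), the group $\la z\ra$ is not completely reducible on $\Delta_\infty$. By Proposition~\ref{p:clifford}, neither is $C$, so $C$ fixes a nonempty simplex $\sigma$. Since $V(c)\le C$, this simplex is a face of $c$ by Lemma~\ref{l:unip}(ii). Thus $V(\sigma)\le C\le Q(\sigma)$. It follows from Proposition~\ref{p:centre} that $C$ fixes $\zeta_\sigma$ but no antipode of $\zeta_\sigma$.

The group $\la z\ra$ is bounded on $X'_\pm$ by Lemma~\ref{l:unbounded}. So Proposition~\ref{p:cr}, applied to $\cD'$, shows that it is not completely reducible on $\Delta'_\infty$. For every nonempty face $\tau$ of $c$ we have $\la z\ra\trianglelefteq V(\tau)\trianglelefteq Q(\tau)$. By Proposition~\ref{p:clifford} and conjugation, \emph{none of the groups $Q(\tau)$ is completely reducible on $\Delta'_\infty$}. The same holds with the two data exchanged.

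By Lemma~\ref{l:unip}(ii), the simplices of $\Delta_\infty$ fixed by $Q(\tau)$ are exactly the faces of $\tau$. Let $v$ be a vertex of $\Delta_\infty$. Then $Q(v)$ fixes a vertex $v'$ of $\Delta'_\infty$. In turn $Q'(v')$ fixes a vertex of $\Delta_\infty$, which must be $v$. So $Q(v)=Q'(v')$, and $v\mapsto v'$ is an equivariant bijection between the sets of vertices.

If $v$ and $w$ span an edge $\tau$, the only vertices of $\Delta'_\infty$ fixed by $Q(\tau)$ are $v'$ and $w'$. They are not opposite, since $Q(\tau)$ is not completely reducible. The geodesic joining them is fixed by $Q(\tau)$, so they span an edge. The converse holds by symmetry. As buildings are flag complexes, the bijection is an isomorphism.
\end{proof}

\begin{theo}\label{t:high}
If $n\ge2$, then $\cD$ and $\cD'$ are conjugate.
\end{theo}

\begin{proof}
By the three preceding results, Proposition~\ref{p:apt} applies. After a conjugation we may assume that the twin apartment $\Sigma'$ it provides is the fundamental one for $\cD'$.

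Let $\alpha\in\Phi$, let $\beta$ be the twin root of $\Sigma'$ fixed by $U_\alpha$, and let $u\in U_\alpha$. By (F2) there is $v\in U'_\beta$ with $v\Sigma'=u\Sigma'$. By Lemma~\ref{l:unip}(i), the element $v^{-1}u$ is an elation of $\partial\alpha$. It stabilizes $A$, so it is trivial. Hence $U_\alpha\le U'_\beta$.

A twin apartment is determined by its boundary. So the same argument shows that each $U'_\beta$ with $\beta\in\Phi'$ lies in some $U_\gamma$ with $\gamma\in\Phi$. Root groups of distinct roots intersect trivially, and therefore the two families coincide.
\end{proof}

\section{Reducible types and the corollaries}

Let $\cD$ be faithful without spherical components, and let $\Delta_1,\dots,\Delta_m$ be the irreducible factors of $\Delta$. Let $K_i$ be the kernel of the action of $G$ on $\Delta_i$, and let $G_i$ be generated by the root groups of the $i$-th component. Then $G_i$ is normal in $G$, and it lies in $K_j$ for $j\ne i$. The group $G/K_i$ carries a faithful irreducible twin root datum $\cD_i$.

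\begin{lem}\label{l:factors}
The groups $K_1,\dots,K_m$ are precisely the maximal members of the set of centralizers of nontrivial normal subgroups of $G$.
\end{lem}

\begin{proof}
A nontrivial normal subgroup $M$ acts nontrivially on some $\Delta_i$. Its orbits there are unbounded by Lemma~\ref{l:normal}(i), and each element of its centralizer has bounded displacement on such an orbit. The centralizer is normal, so it lies in $K_i$ by Lemma~\ref{l:normal}(ii). On the other hand $G_i\cap K_i=1$, so $K_i$ is the centralizer of $G_i$. Finally, the $K_i$ are pairwise incomparable.
\end{proof}

\begin{proof}[Proof of the theorem and of Corollary~\ref{c:2}]
Let $\cD$ and $\cD'$ be faithful twin root data on $G$ without spherical components. By Lemma~\ref{l:factors} we can number the components so that $K_i=K'_i$ for all $i$. If $\cD_i$ or $\cD'_i$ is affine, these two data on $G/K_i$ are conjugate by Theorems~\ref{t:one} and~\ref{t:high}.

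It remains to show that $\cD$ and $\cD'$ are conjugate as soon as $\cD_i$ and $\cD'_i$ are conjugate for all $i$. Since $G=G'_iH'K_i$, the $i$-th conjugating element can be chosen in $G'_i$. It then acts trivially on the other factors. After conjugating by the product of these elements, the root groups of the $i$-th components of $\cD$ and $\cD'$ agree modulo $K_i$. They all lie in $\bigcap_{j\ne i}K_j$, which meets $K_i$ trivially. So they agree in $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:1}]
By the theorem, an automorphism of $G$ induces an automorphism of $\cD$. It therefore permutes the irreducible factors, and on each of them it preserves or exchanges the two conjugacy classes of Borel subgroups. This gives the automorphism of the twin building. A subgroup is bounded precisely when it has a fixed point in both halves of each factor, so bounded subgroups are preserved.
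\end{proof}

\end{document}
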